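\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\fus}{\mathbin{\hat\otimes}}
\newcommand{\W}{\mathcal W}
\newcommand{\Lm}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kw}[1]{(#1)_{\W}}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
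\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\begin{center}
{\LARGE\bf Projective Completion of the $\W$-Extended\\[4pt]
Fusion Algebra of Critical Percolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}
\centerline{\bf Abstract}
\vskip.3cm
\noindent
The known finite fusion algebras of the $\W$-extended logarithmic minimal models ${\cal WLM}(p,p')$,
$p,p'\ge2$, contain every irreducible representation but omit the projective covers of the
minimal-model representations. We determine the fusion products of these covers for all $p,p'$.
The products are not projective, yet only finitely many new indecomposable representations arise, so
that all irreducible and all projective representations belong to one finite fusion algebra. For
critical percolation, this algebra has 39 indecomposable representations and contains the
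26-dimensional algebra of Rasmussen and Pearce and the 35-dimensional algebra of Gaberdiel, Runkel and
Wood. We give the additional entries of its Cayley table. We also show that an arbitrary
representation has a dual exactly when its fusion with the projective cover of the minimal vacuum is
projective. This gives a criterion for a representation to label a boundary condition, and shows that
all free-field representations do so.

\section{Introduction}

At central charge $c=0$, the logarithmic minimal model ${\cal LM}(2,3)$ \cite{PRZ} describes critical
percolation. Its infinitely many Virasoro representations can be grouped into representations of the
triplet algebra $\W_{2,3}$, one of the algebras $\W_{p,p'}$ of \cite{FGST}. From integrable boundary
conditions on the lattice, Rasmussen and Pearce \cite{RP} obtained 26 indecomposable
$\W_{2,3}$-representations which close under fusion. Their algebra has no identity and contains 8 of
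the 13 irreducible representations.

This result has since been extended in several steps. Rasmussen treated general $p,p'$ and adjoined an
identity \cite{Ra1,Ra2}. Gaberdiel, Runkel and Wood \cite{GRW1} found a fusion algebra of 35
representations of $\W_{2,3}$ containing all the irreducible ones, and this was carried over to
$\W_{p,p'}$ in \cite{Ra3,Wood}. On the mathematical side, the irreducible modules were classified in
\cite{AM,TW}. Nakano then determined their projective covers \cite{Na1} and derived the fusion rules
just mentioned from vertex tensor category theory \cite{Na2}.

One basic family of representations lies outside all of these algebras. Each irreducible representation
of the rational minimal model is also a $\W_{p,p'}$-module, and as such has a projective cover. For
percolation there is one such cover $P$, that of the one-dimensional representation. It enters the bulk
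state space proposed in \cite{GRW2}, where its fusion with most of the 35 representations was deduced.
These covers have no duals, so the usual way of fusing projective modules does not apply to a pair of
them, and they are explicitly left aside in \cite{Na2}. To our knowledge, their mutual products have
not been determined, and it has not been known whether they generate a finite fusion algebra. A second
question, raised in \cite{GRW2}, is whether representations other than the original 26 label boundary
conditions.

In this paper, we answer both questions for all coprime $p,p'\ge2$. For percolation, the central fusion
rule reads
\begin{equation}
 P\fus P=P\oplus P^+\oplus2P^-\oplus\kw{\R^{1,1}_{2,3}}\oplus\kw{\R^{1,2}_{2,3}}
 \oplus2\kw{\R^{1,0}_{2,3}}\oplus2\kw{\R^{1,0}_{4,3}}
\label{intro}
\end{equation}
where the last four terms are in the notation of \cite{RP}, while $P^\pm$ are indecomposable and not
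projective. The fusion algebra closes on 39 representations. Fusion with $P$ also detects which
representations have duals.

Section~2 lists the known results on which the proofs rest. Section~3 states our results and gives the
Cayley tables for percolation. Section~4 contains the proofs, and Section~5 a short discussion. We
write $\Z_{n,m}=\Z\cap[n,m]$, denote the fusion product by $\fus$, and write $[M:S]$ for the
multiplicity of $S$ as a composition factor of $M$. Equalities between modules are isomorphisms.

\section{The Model ${\cal WLM}(p,p')$}

Fix coprime $p,p'\ge2$, let $\W=\W_{p,p'}$, and let $\Cc$ be the category of grading-restricted
generalized $\W$-modules. We write $M^*$ for the contragredient (or conjugate) of $M$. A module is
\emph{rigid} if it has a dual $M^\vee$ in the sense of tensor categories.

\subsection{Representations}

\noindent{\bf (F1)} The algebra $\W$ is $C_2$-cofinite \cite{AM,TW}. Hence $\Cc$ is a finite abelian
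category, and $\fus$ makes it a braided monoidal category with a twist \cite{Hu,HLZ}. Fusion is right
exact, and \cite{HLZ,ALSW}
\begin{equation}
 \Hom(U\fus M,N)=\Hom\big(U,(M\fus N^*)^*\big).
\label{GV}
\end{equation}

\noindent{\bf (F2)} \cite{AM,TW,Na1} Call $(r,s)\in\Z_{1,p}\times\Z_{1,p'}$ \emph{interior} if $r<p$
and $s<p'$. The letters $a,b,c$ denote interior labels modulo $(r,s)\sim(p-r,p'-s)$. The irreducible
modules are the minimal-model modules $\Lm_a$ and $2pp'$ further modules $X^\pm_{r,s}$. They have
distinct characters and are self-contragredient. For $a=(r,s)$, the block of $\Lm_a$ contains four
other irreducible modules,
\begin{equation}
 B_a=\big\{S_1=X^+_{r,s},\quad S_2=X^+_{p-r,p'-s},\quad Y_1=X^-_{p-r,s},\quad Y_2=X^-_{r,p'-s}\big\}.
\label{block}
\end{equation}
One has $\Ext^1(S_i,Y_j)=\C^2$ and $\Ext^1(\Lm_a,S_i)=\Ext^1(S_i,\Lm_a)=\C$. No other extension between
irreducible modules involves $\Lm_a$. We write $K_{r,s}$ for the non-split extension with socle
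$X^+_{r,s}$ and top $\Lm_a$. With $o=(1,1)$, we abbreviate
\[
 \Lm=\Lm_o,\qquad I=X^+_{1,1},\qquad X=X^-_{1,1}.
\]
Then $\W=K_{1,1}$, and $\W/I=\Lm$ is the rational Virasoro vertex operator algebra. For non-interior
labels we put $K_{r,s}=X^+_{r,s}$.

\medskip
\noindent{\bf (F3)} \cite{Na1} Let $P(S)$ be the projective cover of the irreducible module $S$, and put
\[
 \Pi^\pm_{r,s}=P(X^\pm_{r,s}),\qquad P_a=P(\Lm_a),\qquad P=P_o.
\]
Each $P(S)$ has socle $S$, and is therefore self-contragredient and injective. For $S\in B_a$, one has
$[P(S):\Lm_a]=2$. The socle series of $P_a$, first proposed for percolation in \cite{GRW2}, has layers
\begin{equation}
 \Lm_a,\qquad S_1\oplus S_2,\qquad 2Y_1\oplus\Lm_a\oplus2Y_2,\qquad S_1\oplus S_2,\qquad\Lm_a.
\label{socle}
\end{equation}
For each $i,j$, there is a rank-2 module $Q_{ij}$ with socle layers $Y_j,\ 2S_i,\ Y_j$ and one with
socle layers $S_i,\ 2Y_j\oplus\Lm_a,\ S_i$.

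\medskip
\noindent{\bf (F4)} The algebra $\W$ is generated by the Virasoro field and the three-dimensional space
of Virasoro primary fields of weight $(2p-1)(2p'-1)$. The zero modes of these primary fields act on the
two-dimensional lowest-weight space of $X$ as the matrices of $s\ell(2)$ \cite{AM,TW}. The automorphism
group of $\W$ is $PSL_2(\C)$ \cite{MS}.

\medskip
We call a module \emph{minimal} if it is a direct sum of modules $\Lm_a$, and a \emph{non-minimal
projective} if it is a direct sum of modules $\Pi^\pm_{r,s}$. The minimal-model fusion coefficients are
denoted by $N_{ab}^c$, and are set to zero if a label is not interior. For $a=(r,s)$ we put
$\tilde a=(p-r,s)$, so that $\Lm_{\tilde o}\fus\Lm_a=\Lm_{\tilde a}$.

\subsection{The known fusion algebra}

The following rules were found in \cite{RP,Ra1,Ra2,GRW1,Ra3,Wood}. Their derivation in $\Cc$ and the
rigidity statement are due to Nakano \cite{Na2}.

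\medskip
\noindent{\bf (F5)} Let $\Bc$ consist of the non-interior $X^\pm_{r,s}$, the rank-2 modules in (F3) and
all the $\Pi^\pm_{r,s}$. It has $6pp'-2p-2p'$ members, each with an irreducible non-minimal top, and for
percolation it is the set of 26 representations of \cite{RP}. The members of $\Bc$ and the $K_{r,s}$
are rigid and self-dual. The set $\Ec=\{\W,I,\W^*,X\}$ closes under fusion, with identity $\W$ and
\begin{equation}
 I\fus I=I\fus\W^*=\W^*\fus\W^*=X\fus X=\W^*,\qquad I\fus X=\W^*\fus X=X.
\label{monoid}
\end{equation}
For all labels,
\begin{equation}
 X^\pm_{1,1}\fus K_{r,s}=X^\pm_{r,s},\qquad I\fus\Pi^\pm_{r,s}=\W^*\fus\Pi^\pm_{r,s}=\Pi^\pm_{r,s},
 \qquad X\fus\Pi^\pm_{r,s}=\Pi^\mp_{r,s}.
\label{Eaction}
\end{equation}
The set
\[
 \Fc_0=\Bc\cup\{E\fus K_{r,s};\ E\in\Ec,\ (r,s)\ \text{interior}\}\cup\{\Lm_a\}
\]
closes under fusion. It has $4pp'-2+\frac{13}2(p-1)(p'-1)$ members, which is 35 for percolation.

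\medskip
\noindent{\bf (F6)} Fusion separates into horizontal and vertical components. One has
$K_{r,s}=K_{r,1}\fus K_{1,s}$ and, with $K_{0,1}=K_{1,0}=0$,
\begin{equation}
 K_{r,1}\fus K_{p-1,1}=K_{p-r,1}\oplus\!\!\bigoplus_{k=p-r+2,\ \mathrm{by}\ 2}^{p}\!\!G_k,\qquad
 K_{1,s}\fus K_{1,p'-1}=K_{1,p'-s}\oplus\!\!\bigoplus_{l=p'-s+2,\ \mathrm{by}\ 2}^{p'}\!\!G'_l
\label{hv}
\end{equation}
where $G_k=\kw{\R^{p-k,0}_{p,1}}$ and $G'_l=\kw{\R^{0,p'-l}_{1,p'}}$. The products $G_k\fus K_{1,l}$
and $K_{k,1}\fus G'_l$ are members of $\Bc$ of rank at most 2 with top $X^+_{k,l}$, while
$G_k\fus G'_l=\Pi^+_{k,l}$. We use (F6) only to obtain the closed form (\ref{PPexplicit}).

\section{The Completed Fusion Algebra}

\subsection{Summary of representations and fusion rules}

For each minimal-model label $a$, define
\begin{equation}
 P^0_a=I\fus P_a,\qquad P^+_a=\W^*\fus P_a,\qquad P^-_a=X\fus P_a.
\label{new}
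\end{equation}
Let $\mathrm{ch}_a$ be the character of $\Lm_a$, and $\Sigma_a$ the sum of the characters of the four
modules in $B_a$.

\begin{theorem}
The modules $P_a,P^0_a,P_a^+,P_a^-$ are indecomposable, pairwise inequivalent and not in $\Fc_0$. One
has $P_a^0=\rad P_a$ and
\begin{equation}
 \chi[P_a]=\chi[P^+_a]=3\,\mathrm{ch}_a+2\Sigma_a,\qquad
 \chi[P^0_a]=\chi[P^-_{\tilde a}]=2\,\mathrm{ch}_a+2\Sigma_a.
\label{chars}
\end{equation}
The projective covers of the minimal modules fuse as
\begin{equation}
 P_a\fus P_b=\bigoplus_cN_{ab}^c\big(P_c\oplus P^+_c\oplus2P^-_{\tilde c}\big)
 \oplus\bigoplus_{r,s}\big(m^+_{r,s}\Pi^+_{r,s}\oplus m^-_{r,s}\Pi^-_{r,s}\big)
\label{PP}
\end{equation}
where $r\in\Z_{1,p}$, $s\in\Z_{1,p'}$ and
\begin{equation}
 m^+_{r,s}=N_{ab}^{(r,s)}+2\sum_{S\in B_a}[K_{r,s}\fus S:\Lm_b],\qquad
 m^-_{r,s}=2\sum_{S\in B_{\tilde a}}[K_{r,s}\fus S:\Lm_b].
\label{mult}
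\end{equation}
The set $\Fc=\Fc_0\cup\{P_a,P_a^0,P_a^+,P_a^-\}$ closes under fusion and has
\[
 4pp'-2+\tfrac{17}2(p-1)(p'-1)
\]
members. It spans the smallest fusion algebra containing $\Fc_0$ and all projective modules.
\end{theorem}

The multiplicities (\ref{mult}) involve only products inside $\Fc_0$. For $a=b=o$, they give
\begin{align}
 P\fus P={}&P\oplus P^+_o\oplus2P^-_{\tilde o}\oplus\Pi^+_{1,1}\oplus\Pi^+_{p-1,p'-1}
 \oplus\bigoplus_{r,s\ \mathrm{odd}}2(2-\delta_{r,1}-\delta_{s,1})\Pi^+_{r,s}\nonumber\\
 &\oplus\bigoplus_{r\ge3\ \mathrm{odd}}2\Pi^-_{r,p'-1}\oplus\bigoplus_{s\ge3\ \mathrm{odd}}2\Pi^-_{p-1,s}.
\label{PPexplicit}
\end{align}
The rest of the Cayley table follows from (\ref{PP}) and the elementary rules
\begin{equation}
 \Lm_a\fus P_b=\bigoplus_cN_{ab}^c\Lm_c,\qquad\quad
 M\fus P_b=\bigoplus_{S\ \mathrm{irreducible}}[M^\vee\fus S:\Lm_b]\,P(S)\quad(M\ \text{rigid})
\label{easy}
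\end{equation}
by fusing with members of $\Ec$. These act through (\ref{monoid}), (\ref{Eaction}) and (\ref{new}), and
all of them but $\W$ annihilate the $\Lm_a$. The same bookkeeping is used for $\Fc_0$ in \cite{Wood}.

\subsection{Critical percolation}

For $(p,p')=(2,3)$, there is a single minimal label, and $\Fc$ consists of the 35 representations of
\cite{GRW1} together with $P,P^0,P^+,P^-$. We label the irreducible modules $\kw\Delta$, their
characters $\hat\chi_\Delta$ and their projective covers $P(\Delta)$ by conformal weight. Thus
$\Lm=\kw0$, $I=\kw2$, $X=\kw7$ and $\Sigma_o=\hat\chi_1+\hat\chi_2+\hat\chi_5+\hat\chi_7$. In the
notation of \cite{RP},
\[
\begin{array}{lll}
 P(1)=\kw{\R^{1,1}_{2,3}},\quad&P(2)=\kw{\R^{1,2}_{2,3}},\quad&P(\frac13)=\kw{\R^{1,0}_{2,3}},\\[5pt]
 P(\frac18)=\kw{\R^{0,1}_{2,3}},&P(\frac58)=\kw{\R^{0,2}_{2,3}},&P(-\frac1{24})=\kw{2,3}.
\end{array}
\]
Fusion with $X$ exchanges these with $P(5),P(7),P(\frac{10}3),P(\frac{21}8),P(\frac{33}8)$ and
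$P(\frac{35}{24})$, respectively. We introduce the combinations
\begin{gather*}
 \pr\Delta=P(\Delta)\oplus\big(X\fus P(\Delta)\big),\qquad D^\pm=2P^+\oplus2P^-\oplus R^\pm,\\
 R^+=P(1)\oplus P(2)\oplus2\pr{\tfrac13},\qquad R^-=P(5)\oplus P(7)\oplus2\pr{\tfrac13}.
\end{gather*}
Figure~\ref{fig1} gives the products among the four additional representations. Figure~\ref{fig2}
evaluates (\ref{easy}) and is included for completeness; compare \cite{GRW2}. Every member of $\Fc_0$ is
a product $E\fus M$ with $E\in\Ec$ and $M$ listed there, so the two figures determine all entries of
the Cayley table not already in \cite{GRW1}. As a check against the tables of \cite{RP}, both
bracketings of $\kw{1,3}\fus P\fus P$ give $6\pr{\frac13}\oplus4\pr1\oplus2\pr2$.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c||cc|cc}
 \hat\otimes&P&P^0&P^+&P^-\\ \hline\hline
 P&P\oplus P^+\oplus2P^-\oplus R^+&P^0\oplus P^+\oplus2P^-\oplus R^+&D^+&D^-\\
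 P^0&P^0\oplus P^+\oplus2P^-\oplus R^+&D^+&D^+&D^-\\ \hline
 P^+&D^+&D^+&D^+&D^-\\
 P^-&D^-&D^-&D^-&D^+
\end{array}
\]
\caption{Cayley table of the four additional representations of critical percolation.}
\label{fig1}
\end{figure}

\begin{figure}[ht]
\small
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|l||c|l}
 M&M\fus P&M&M\fus P\\ \hline\hline
 \kw0&\kw0&\kw{\R^{1,0}_{2,1}}&P(1)\oplus P(2)\\
 \W&P&\kw{\R^{1,0}_{2,2}}&P(1)\oplus P(2)\oplus2\pr{\frac13}\\
 K_{1,2}&P\oplus P(\frac13)&\kw{\R^{1,0}_{2,3}}&2\pr1\oplus2\pr{\frac13}\\
 \kw{2,1}&P(\frac18)\oplus P(\frac58)&\kw{\R^{0,1}_{1,3}}&P(1)\oplus P(2)\oplus2P(\frac13)\\
 \kw{2,2}&P(\frac18)\oplus P(\frac58)\oplus2\pr{-\frac1{24}}&\kw{\R^{0,2}_{1,3}}&
   P(1)\oplus P(2)\oplus2P(\frac{10}3)\\
 \kw{1,3}&P(1)\oplus P(\frac13)&\kw{\R^{0,1}_{2,3}},\ \kw{\R^{0,2}_{2,3}}&
   2\pr{\frac18}\oplus2\pr{\frac58}\oplus4\pr{-\frac1{24}}\\
 \kw{2,3}&2\pr{\frac18}\oplus2\pr{-\frac1{24}}&\kw{\R^{1,1}_{2,3}},\ \kw{\R^{1,2}_{2,3}}&
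   2\pr1\oplus2\pr2\oplus4\pr{\frac13}
\end{array}
\]
\caption{Fusion of $P$ with $\kw0$ and with rigid representations of critical percolation.}
\label{fig2}
\end{figure}

\subsection{Duals and boundary conditions}

We call a non-zero module $M$ a \emph{boundary label} if it is rigid and $M^\vee=M^*$. This is the
condition under which \cite{GRW1} associates to $M$ a boundary condition with an associative operator
product and non-degenerate two-point correlators. Their additional requirement that
$\W\to M\fus M^*$ be injective is automatic, as shown in Section~\ref{secdual}.

\begin{theorem}
Let $M$ be any non-zero module in $\Cc$.
\begin{enumerate}
\item[(1)] $M$ is rigid $\iff$ fusion with $M$ is exact $\iff$ $M\fus P$ is projective.
\item[(2)] $M$ is a boundary label $\iff$ $M\fus P$ is a non-minimal projective $\iff$ $M$ has no
non-zero minimal quotient, and neither $\W^*\fus M$ nor $X\fus M$ has a non-zero minimal submodule.
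\end{enumerate}
\end{theorem}

Recall that $\W$ is defined as a subalgebra of the vertex operator algebra $V$ of the lattice
$\sqrt{2pp'}\,\Z$. We refer to the $2pp'$ irreducible $V$-modules as the \emph{free-field} modules.

\begin{corollary}
The rigid members of $\Fc$ are precisely those of $\Bc$ and the $K_{r,s}$. All free-field modules are
boundary labels. So is every non-zero module whose composition factors are non-interior $X^\pm_{r,s}$.
\end{corollary}

For percolation, four of the free-field modules have character $\Sigma_o$ or $1+\Sigma_o$
\cite{FGST,TW}. These are not integer combinations of the 26 characters of \cite{RP}, in each of which
$\hat\chi_1$ has even multiplicity. Since $\Ext^1(\kw{\frac13},\kw{\frac{10}3})=\C^2$ \cite{Na1}, the
last statement gives a family of inequivalent indecomposable boundary labels parametrized by a
projective line.

\section{Derivation of the Fusion Rules}

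We first compute $P\fus P$ modulo minimal modules, where duals are available, and then restore the
minimal composition factors.

\subsection{Elementary products}

By right exactness, $\Lm\fus M$ is the largest quotient of $M$ annihilated by $I$, that is, its largest
minimal quotient. Since $\Lm_a=\Lm_a\fus\Lm$, this gives the first rule in (\ref{easy}). If $M$ is
rigid and $R$ is projective, then $\Hom(M\fus R,-)=\Hom(R,M^\vee\fus-)$ is exact, so $M\fus R$ is
projective. Evaluating on irreducible modules gives the second rule. In particular,
\begin{equation}
 K_{r,s}\fus P_b=\bigoplus_cN_{(r,s)\,b}^{\,c}P_c\ \oplus\!
 \bigoplus_{S\ \text{non-minimal}}\![K_{r,s}\fus S:\Lm_b]\,P(S).
\label{KP}
\end{equation}

\begin{lemma}\label{ideal}
If $R$ is a non-minimal projective, then so is $R\fus M$ for every $M$. A module $M$ is minimal if and
only if $R\fus M=0$ for all such $R$.
\end{lemma}

\begin{proof}
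Fusion with the rigid module $R$ is exact, so for the first claim we may assume that $M$ is
irreducible. We have $R\fus\Lm_a=0$. By (\ref{Eaction}), $R\fus X^\pm_{r,s}$ is the fusion of the rigid
module $K_{r,s}$ with a non-minimal projective. It is therefore projective and annihilated by $\Lm$.
Finally, if $P(I)\fus M=0$, then $I\fus M=0$ and $M=\Lm\fus M$.
\end{proof}

\subsection{Removing the minimal modules}

Let $\Cb$ be the Serre quotient of $\Cc$ by the minimal modules, and $M\mapsto\overline M$ the quotient
functor. We omit the bar on irreducible modules. Discarding the minimal modules is a familiar step
\cite{FGST,GRW1}, and the contragredient vacuum is used as a tensor unit in a Virasoro setting in
\cite{MS}. We verify the properties that we need.

As $\Cc$ is finite, the quotient functor has fully faithful left and right adjoints $j_!$ and $j_*$,
which are exchanged by taking contragredients. One has $M=j_!\overline M$ exactly when
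$\Hom(M,\Lm_c)=\Ext^1(M,\Lm_c)=0$ for all $c$, or equivalently when $M$ is the cokernel of a map
between non-minimal projectives. The projective objects of $\Cb$ are the images of the non-minimal
projectives $R$, and $R=j_!\overline R=j_*\overline R$ by (F3). The extension groups in (F2) give
\begin{equation}
 j_*X^+_{r,s}=K_{r,s},\qquad j_*X^-_{r,s}=X^-_{r,s},\qquad j_!I=\W^*.
\label{jsimple}
\end{equation}

\begin{lemma}\label{quot}
Fusion induces an exact tensor product $\otimes$ on $\Cb$, making it a rigid, braided and pivotal
category with unit $\one=I$. Moreover, $j_!\overline M=\W^*\fus M$ and
$\overline M{}^\vee=\overline{M^*}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ideal}, a map $f$ has minimal kernel and cokernel exactly when $R\fus f$ is invertible for
all non-minimal projectives $R$. This property passes from $f$ to $M\fus f$, since $R\fus M$ is again a
non-minimal projective. Hence the product, the braiding and the twist descend to $\Cb$. Likewise,
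$R\fus M\fus-$ is exact, so fusing an exact sequence with $M$ produces only minimal homology. Thus
$\otimes$ is exact.

Every object of $\Cb$ is the cokernel of a map $f$ between projective, hence rigid, objects. Because
$\otimes$ is exact, $\ker f^\vee$ is a dual of it. In a rigid braided category, a twist defines a
pivotal structure \cite[\S8.10]{EGNO}.

The map $\W^*\to I\to\W$ is invertible in $\Cb$, and hence so is $\W^*\fus M\to M$. By (\ref{jsimple})
and Lemma~\ref{ideal}, $\W^*\fus M$ is a cokernel of non-minimal projectives, so it equals
$j_!\overline M$. Finally, (\ref{GV}) gives
\[
 \Hom(\overline N\otimes\overline M,\one)=\Hom(\W^*\fus N\fus M,\W^*)=\Hom(\W^*\fus N,M^*)
 =\Hom(\overline N,\overline{M^*}).\qedhere
\]
\end{proof}

In $\Cb$, we have $X\otimes X=\one$ and $X\otimes X^\pm_{r,s}=X^\mp_{r,s}$, so that tensoring with $X$
is an equivalence taking $B_a$ to $B_{\tilde a}$. We write $\PHom$ for the maps in $\Cb$ which factor
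through a projective, $\sHom=\Hom/\PHom$ for the stable maps, and $\equiv$ for isomorphism up to
projective summands. The duality adjunctions preserve $\PHom$, since the projectives form a tensor
ideal.

Put $A_a=\overline{P_a}$. For $U$ in $\Cb$, let $U^\circ$ be the image of $j_!U\to j_*U$. Then
\begin{equation}
\begin{gathered}
 \dim\Hom(A_a,U)=[j_*U:\Lm_a],\qquad\dim\Hom(U,A_a)=[j_!U:\Lm_a],\\
 \dim\PHom(A_a,U)=\dim\PHom(U,A_a)=[U^\circ:\Lm_a].
\end{gathered}
\label{count}
\end{equation}
The first line holds by adjunction, as $P_a$ is both the projective cover and the injective hull of
$\Lm_a$. For the second, take a projective cover $\overline R\to U$. The elements of $\PHom(A_a,U)$
correspond to the maps $P_a\to j_*U$ which factor through $R\to j_*U$, and the latter map has image
$U^\circ$. The statement on $\PHom(U,A_a)$ follows by taking contragredients.

\subsection{Structure of $A_a$}

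By (\ref{socle}), the self-dual object $A_a$ has a filtration $A_a\supset A^1\supset A^2\supset0$ with
layers
\begin{equation}
 S_1\oplus S_2,\qquad2Y_1\oplus2Y_2,\qquad S_1\oplus S_2.
\label{layers}
\end{equation}
By (\ref{jsimple}) and (\ref{count}), its top is $S_1\oplus S_2$. Hence $A^1$ is the radical and, by
self-duality, $A^2$ is the socle.

\begin{lemma}\label{structure}
The algebra $\End(A_a)$ is spanned by the identity and the two maps $A_a\to S_i\to A_a$. The object
$A_a$ is indecomposable and not projective, and
\begin{equation}
 \dim\PHom(A_a,A_c)=\delta_{a,c},\qquad\dim\sHom(A_a,A_c)=2\delta_{a,c},\qquad
 \dim\Hom(A_a,X\otimes A_c)\le2\delta_{\tilde a,c}.
\label{homs}
\end{equation}
\end{lemma}

\begin{proof}
We first show that no non-split extension $0\to Y_j\to U\to S_i\to0$ is a quotient of $A_a$. Apply
$j_*$ and take the preimage of the socle of $j_*S_i$. This lifts $U$ to a non-split extension of $S_i$
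by $Y_j$ in $\Cc$. The lift embeds in $Q_{ij}$, since the two copies of $S_i$ in $Q_{ij}$ realize a
basis of $\Ext^1(S_i,Y_j)$. Now $Q_{ij}$ is rigid and annihilated by $\Lm$, so $\W^*\fus Q_{ij}=Q_{ij}$.
By (\ref{GV}), $Q_{ij}^*=Q_{ij}^\vee=Q_{ij}$. Thus $Q_{ij}=j_*\overline{Q_{ij}}$, and as it has no
minimal composition factor, (\ref{count}) gives $\Hom(A_a,U)\subset\Hom(A_a,\overline{Q_{ij}})=0$.

Let $C\subset A_a$ be a subobject not contained in $A^1$. It contains all four composition factors of
type $Y$. Otherwise, $A_a/(C+A^2)$ would have an irreducible top $S_i$ and a non-zero semisimple radical
made of the $Y_j$, and so would have a quotient of the excluded kind. It also contains $A^2$.
Otherwise, $(A_a/C)^\vee\subset A_a^\vee=A_a$ would not lie in the radical, and would contain factors of
type $Y$, whereas $A_a/C$ has none. Therefore $C\supset A^1$.

Take for $C$ the image of a map $\overline{P(S_1)}\to A_a$ covering $S_1$ in the top. Then $A_a/C=S_2$,
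so for every object $U$,
\[
 \dim\Hom(A_a,U)\le[U:S_1]+\dim\Hom(S_2,U).
\]
The bound is 3 for $U=A_a$, which identifies $\End(A_a)$ and shows that it is local. It is 2 for
$U=X\otimes A_{\tilde a}$, whose socle is $Y_1\oplus Y_2$. Since $A_a^\circ=\rad P_a/\soc P_a$ contains
$\Lm_a$ once, $\PHom(A_a,A_a)$ is one-dimensional. In particular, $A_a$ is not projective. In the
remaining cases of (\ref{homs}), the two objects have no common composition factor.
\end{proof}

\subsection{The square of $A_o$}

Put $A=A_o$ and $A^-=X\otimes A_{\tilde o}$. From now on $S_i,Y_j$ refer to $B_o$, with $S_1=\one$. The
object $A^-$ is indecomposable and non-projective, with top $Y_1\oplus Y_2$. By (\ref{KP}),
\begin{equation}
 S_i\otimes A\equiv A,\qquad Y_j\otimes A\equiv A^-,\qquad Y_j\otimes A^-\equiv A.
\label{SA}
\end{equation}
For any other simple object $S$, the non-projective part of $S\otimes A$ has no composition factor in
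$B_o$. In this subsection, we prove in three steps that
\begin{equation}
 A\otimes A\equiv2A\oplus2A^-.
\label{AA}
\end{equation}

\paragraph{Two copies of $A$.}
Choose a surjection $\eps:P\to\W$. The surjections $\eps\fus\id$ and $\id\fus\eps$ from $P\fus P$ to $P$
split, because $P$ is projective. Write $\eps:A\to\one$ also for the induced map in $\Cb$, and
$\eta:\one\to A$ for its dual. After tensoring with $A$ on either side, $\eps$ becomes a split
epimorphism and $\eta$ a split monomorphism. Since $\eps\eta=0$ by (\ref{layers}), we obtain
\begin{equation}
 A\otimes A=2A\oplus Z,\qquad Z=A\otimes H,\qquad H=\ker\eps/\operatorname{im}\eta.
\end{equation}
Write $Z=Z_0\oplus Z_1$, where $Z_1$ is projective and $Z_0$ has no projective summand. For simple $S$,
one has $\PHom(Z_0,S)=0$, as a non-zero element would lift to a surjection onto the projective cover of
$S$. The same holds for $A$. Thus
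\[
 \dim\Hom(Z_0,S)=\dim\sHom(A,S\otimes A)-2\dim\Hom(A,S),
\]
and (\ref{homs}) and (\ref{SA}) give
\begin{equation}
 \dim\Hom(Z_0,Y_j)\le2,\qquad\Hom(Z_0,S)=\Hom(S,Z_0)=0\quad\text{for }S\ne Y_1,Y_2.
\label{topZ}
\end{equation}
For the last equality, note that $Z_0$ is self-dual by the Krull--Schmidt theorem.

\paragraph{At least one copy of $A^-$.}
We use a modified trace, adapting the construction of Geer, Kujawa and Patureau-Mirand \cite{GKP}. The
lifts below are those of relative projectivity in modular representation theory \cite{CP}.

Let $M$ be of the form $A\otimes U$. Then $\eps\otimes\id_M$ has a section $\sigma$ and
$\eta\otimes\id_M$ has a retraction $\rho$. For $u:M\to\one$ and $v:\one\to M$, the maps
$u^\sharp=(\id_A\otimes u)\sigma:M\to A$ and $v^\flat=\rho(\id_A\otimes v):A\to M$ satisfy
$\eps u^\sharp=u$ and $v^\flat\eta=v$. Let $\{u,v\}$ be the coefficient of the identity in
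$u^\sharp v^\flat\in\End(A)$. By Lemma~\ref{structure},
\[
 uv^\flat=\{u,v\}\eps,\qquad u^\sharp v=\{u,v\}\eta.
\]
Hence $\{u,v\}$ is bilinear and does not depend on which lifts of $u$ and $v$ are used. It follows that
\begin{equation}
 \{uf,v\}=\{u,fv\}
\label{natural}
\end{equation}
for any map $f$ between objects of this form. If $\{u,v\}\ne0$, then $u^\sharp v^\flat$ is invertible
and $A$ is a summand of $M$. Furthermore, $uv=\{u,v\}\eps\eta=0$.

Let $\coev_M:\one\to M\otimes M^\vee$ be the coevaluation and $\ev_M:M\otimes M^\vee\to\one$ the
pivotal evaluation, so that $d(M)=\ev_M\coev_M$ is the categorical dimension. The identity $uv=0$ shows
that $d(A)=0$. As $d$ is additive on exact sequences \cite[\S4.7]{EGNO}, we get $d(H)=-2$.

For $f\in\End(M)$, define $t_M(f)=\{\ev_M,(f\otimes\id)\coev_M\}$. If $f=hg$ with $g:M\to U'$ and
$h:U'\to M$, then $(f\otimes\id)\coev_M=(\id\otimes g^\vee)(h\otimes\id)\coev_{U'}$, and
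(\ref{natural}) gives
\begin{equation}
 t_M(hg)=\big\{\ev_M(\id\otimes g^\vee),\ (h\otimes\id)\coev_{U'}\big\}.
\label{factor}
\end{equation}
The right side is a value of the pairing on $M\otimes U'^\vee$. So if $t_M(hg)\ne0$, then $A$ is a
summand of $M\otimes U'^\vee$. In particular, $t_M$ vanishes on $\PHom(M,M)$. Taking $U'=\one$ in
(\ref{factor}), and then applying (\ref{natural}) to $\id\otimes\ev_H\otimes\id$, we find
\begin{equation}
 t_A(\eta\eps)=\{\eps,\eta\}=1,\qquad t_Z(\eta\eps\otimes\id_H)=d(H)\,t_A(\eta\eps)=-2.
\label{traces}
\end{equation}

The map $f=\eta\eps\otimes\id_H$ is a composite $Z\to H\to Z$. Let $e$ be the idempotent projecting onto
$Z_0$. Then $f-efe$ factors through a projective, so $t_Z(efe)=-2$. The object $H$ has layers
$S_2,\ 2Y_1\oplus2Y_2,\ S_2$. By (\ref{topZ}), the map $Z_0\to H$ has zero image in the upper layer,
and $H\to Z_0$ kills the lower one. Thus $efe$ is a sum of four maps, each factoring through $Y_1$ or
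$Y_2$, and one of them has non-zero trace. Hence $A$ is a summand of $Z\otimes Y_j$ for some $j$.
Tensoring with $Y_j$ and using (\ref{SA}), we conclude that $A^-$ is a summand of
$Z\otimes Y_j\otimes Y_j\equiv Z$.

\paragraph{An even number of copies of $A^-$.}
By (F4), we may choose automorphisms $g,h$ of $\W$ generating a Klein four-group. A \emph{lift} of $g$
to a module $M$ is a linear bijection $\hat g$ of $M$ which conjugates the field of each $w\in\W$ into
the field of $gw$. If $\hat g,\hat h$ are lifts, their commutator
$\kappa_M=\hat g\hat h\hat g^{-1}\hat h^{-1}$ is a module automorphism. Say that $M$ has \emph{sign}
$\pm$ if there are lifts for which $\pm\kappa_M$ is unipotent. By the universal property of fusion,
lifts on $M$ and $N$ induce lifts on $M\fus N$ with commutator $\kappa_M\fus\kappa_N$. Signs therefore
multiply under fusion.

Twisting by an automorphism preserves characters, so it fixes the isomorphism class of each irreducible
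module and of its projective cover. These modules thus admit lifts. Lifts commute with the Virasoro
algebra and act on the top $\Lm_a$ of $P_a$ by scalars. Since $\End(P_a)$ is local, $P_a$ has sign $+$.

On $X$, lifts are unique up to scalars. Their restrictions to the lowest-weight space define a
homomorphism from the four-group to $PGL_2(\C)$, which is injective by (F4). The commutator $\kappa_X$
is a scalar, equal to $\pm1$ by taking determinants. If it were $+1$, the two lifts would be
simultaneously diagonalizable, which is impossible since a maximal torus of $PGL_2(\C)$ has only one
involution. So $X$ has sign $-$.

Consequently, $M=j_!(A\otimes A)=X\fus X\fus P\fus P$ has sign $+$, and $N=j_!A^-=X\fus P_{\tilde o}$
has sign $-$. The multiplicity $m$ of $A^-$ in $A\otimes A$ is the dimension of $\Hom(N,M)$ modulo the
maps which are not split injections. Conjugation by the lifts of $g$ and $h$ defines two invertible
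operators on this space. Their commutator is $f\mapsto\kappa_Mf\kappa_N^{-1}$, whose only eigenvalue is
$-1$. Its determinant is 1, so $m$ is even.

Thus $2A^-$ is a summand of $Z_0$. By (\ref{topZ}), the complement has zero top and vanishes. This
proves (\ref{AA}).

\subsection{Restoring the minimal composition factors}

A module is not determined by its image in $\Cb$, as $P$, $P^0_o$ and $P^+_o$ illustrate. Let $R$ be the
non-minimal projective with $\overline R=Z_1$. We now prove
\begin{equation}
 P\fus P=P\oplus N,\qquad N=P^+_o\oplus2P^-_{\tilde o}\oplus R
\label{PPo}
\end{equation}
by constructing the projections in $\Cc$.

Let $\delta:P\to P\fus P$ be a section of $\eps\fus\id$. For any module map $u:P\fus P\to U$, put
\[
 u^\sharp=(\id_P\fus u)(\delta\fus\id_P):\ P\fus P\to P\fus U,
 \qquad\text{so that}\qquad(\eps\fus\id_U)u^\sharp=u.
\]
Let $u_2:P\fus P\to\W^*$ correspond under (\ref{GV}) to an isomorphism $P\to P^*$. By (\ref{jsimple}),
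$\Hom(P\fus P,Y_1)=\Hom(A\otimes A,Y_1)$, and by (\ref{AA}) we can choose $u_3,u_4$ in this space with
linearly independent stable classes. By (\ref{KP}), $P\fus Y_1$ is the sum of $P^-_{\tilde o}$ and a
non-minimal projective. Let $\pi$ be the projection onto $P^-_{\tilde o}$. Define
$F:P\fus P\to P\oplus N$ by its components
\[
 F_1=\id\fus\eps,\qquad F_2=u_2^\sharp,\qquad F_3=\pi u_3^\sharp,\qquad F_4=\pi u_4^\sharp,
\]
and $F_5:P\fus P\to R=j_*Z_1$, the adjoint of the projection $A\otimes A\to Z_1$.

We claim that $\overline F$, an endomorphism of $2A\oplus2A^-\oplus Z_1$, is invertible. The three terms
have no indecomposable summand in common, so it suffices to check the three diagonal blocks. The last
is the identity.

For the first block, we have $\eps\overline F_1=\eps\otimes\eps$ and $\eps\overline F_2=\overline u_2$.
Under $\Hom(A\otimes A,\one)=\End(A)$, these correspond to $\eta\eps$ and to an automorphism. Their
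stable classes are linearly independent, since $\eta\eps$ is stably non-zero by (\ref{traces}), while
$\eta\eps$ and $\PHom(A,A)$ lie in the radical of $\End(A)$. On the other hand, $\Hom(A^-,\one)=0$ and
$\eps$ kills that radical. The two stable classes are therefore given by the rows of the first block,
reduced modulo the radical to a $2\times2$ scalar matrix. This matrix is thus invertible, and so is the
block. The same argument applies to the second block, with $\eps$ replaced by the restriction of
$\eps\otimes\id_{Y_1}$ to $A^-$. Here the two stable classes are those of $u_3$ and $u_4$, and
$\Hom(A,Y_1)=0$. This proves the claim.

Since $F_1$ splits, $P\fus P=P\oplus M$ with $M=\ker F_1$. As $\Lm\fus P\fus P=\Lm=\Lm\fus P$, the
module $M$ has no minimal quotient. The other components of $F$ restrict to a map $F':M\to N$ which is
invertible in $\Cb$. Because $N=j_!\overline N$, the inverse lifts to a map $G:N\to M$ with $F'G=\id$.
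The cokernel of $G$ is a minimal quotient of $M$ and hence zero. Thus $M=N$, proving (\ref{PPo}).

\subsection{Completion of the proof of Theorem 1}

Work modulo non-minimal projectives, which form an ideal by Lemma~\ref{ideal}. If $(r,s)$ and $(r',s')$
represent $a$ and $b$, then (\ref{KP}) identifies $P_a\fus P_b$ with $K_{r,s}\fus K_{r',s'}\fus P\fus P$.
Inserting (\ref{PPo}) and applying (\ref{KP}) again gives (\ref{PP}), with multiplicities $m^\pm_{r,s}$
still to be found.

Since $N_{a\tilde a}^{\tilde o}=1$, the product $A_a\otimes A_{\tilde a}$ contains two copies of
$X\otimes A$, each having $X$ in its top. Hence
$\sHom(A_a,X\otimes A_{\tilde a})=\sHom(A_a\otimes A_{\tilde a},X)$ has dimension at least 2. With
(\ref{homs}), this gives
\begin{equation}
 \dim\Hom(A_a,X\otimes A_c)=2\delta_{\tilde a,c},\qquad\PHom(A_a,X\otimes A_c)=0.
\label{odd}
\end{equation}
The multiplicity of $\overline{P(S)}$ as a summand of an object $U$ is $\dim\PHom(U,S)$. Therefore
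\[
 m^\pm_{r,s}=\dim\PHom\big(A_a,\ X^\pm_{1,1}\otimes\overline{K_{r,s}}\otimes A_b\big).
\]
Insert (\ref{KP}). By (\ref{homs}) and (\ref{odd}), the terms $A_c$ contribute $N_{ab}^{(r,s)}$ to
$m^+_{r,s}$ and nothing to $m^-_{r,s}$. By (F3) and (\ref{count}), each term $P(S)$ contributes 2 to
$m^+_{r,s}$ if $S\in B_a$, contributes 2 to $m^-_{r,s}$ if $S\in B_{\tilde a}$, and contributes nothing
otherwise. This is (\ref{mult}).

For $a=b=o$, we evaluate (\ref{mult}) using (F3) and (F6). In (\ref{hv}), $G_1$ and $G'_1$ never occur,
$G_{p-1}$ occurs exactly for odd $r\ge3$, and $G'_{p'-1}$ exactly for odd $s\ge3$. The only summands of
the products in (\ref{mult}) which contain $\Lm$ are thus the reducible ones with top $X^+_{p-1,p'-1}$.
For $S\in B_o$, they arise only from $S=X^+_{p-1,p'-1}$ with $r,s$ odd, and the multiplicity of $\Lm$ is
$2-\delta_{r,1}-\delta_{s,1}$. For $S\in B_{\tilde o}$, they arise from $S=X^+_{p-1,1}$ with $r\ge3$ odd
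and $s=p'-1$, and from $S=X^+_{1,p'-1}$ with $r=p-1$ and $s\ge3$ odd. In both cases $\Lm$ occurs once.
This gives (\ref{PPexplicit}).

The modules $P_a^+=j_!A_a$ and $P^-_a=j_!(X\otimes A_a)$ are indecomposable by Lemma~\ref{structure}.
Their characters follow from (\ref{count}), (\ref{homs}) and (\ref{odd}). The module $P^0_a$ is the
cokernel of $\Lm_a=\Lm\fus P_a\to\W^*\fus P_a$. This map is non-zero: a surjection $P_a\to K_{r,s}$
induces an isomorphism $\Lm\fus P_a\to\Lm\fus K_{r,s}$, and $\Lm\fus K_{r,s}\to\W^*\fus K_{r,s}$ is
injective by rigidity. So $P^0_a$ has the same length as $\rad P_a$. The map $I\fus P_a\to P_a$ has
cokernel $\Lm_a$, whence $P_a^0=\rad P_a$. It is indecomposable since its socle is irreducible.

The four families are distinguished by their tops and lengths. None lies in $\Fc_0$, whose members have
irreducible tops, and have length at most 2 when the top is minimal. Closure of $\Fc$ follows from (F5),
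(\ref{PP}), (\ref{easy}) and the action of $\Ec$. Minimality is clear from (\ref{new}). \qed

\subsection{Duals}\label{secdual}

\paragraph{Proof of Theorem 2(1).}
Put $\Phi_M(N)=(M\fus N^*)^*$. By (\ref{GV}), fusion with $M$ is exact if and only if $U\fus M$ is
projective for every projective $U$. For non-minimal $U$, this always holds by Lemma~\ref{ideal}. Each
$P_a$ is a summand of some $K_{r,s}\fus P$, so it is enough to test $U=P$. This proves the second
equivalence.

Rigid modules have exact fusion. Conversely, suppose that $\Phi_M$ is exact. To prove that $M$ is
rigid, it suffices to show that the canonical map
\[
 \nu_N:N\fus\Phi_M(\W)\to\Phi_M(N)
\]
is invertible for all $N$. It is invertible for rigid $N$, since then both sides represent the functor
$U\mapsto\Hom(N^\vee\fus U\fus M,\W)$. The source of $\nu$ is right exact in $N$ and the target is exact.
The class of $N$ for which $\nu_N$ is invertible is therefore closed under cokernels and extensions. It
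contains each $\Lm_a$, the cokernel of a map $\Pi^+_{r,s}\to K_{r,s}$, and it contains each $j_!U$.
Every non-minimal irreducible $S$ is the quotient of $j_!S$ by a minimal module. The class thus contains
all irreducible modules, and hence all modules. \qed

\paragraph{Proof of Theorem 2(2).}
If $M$ is rigid, then $M^\vee=(M\fus\W^*)^*$, so $M^\vee=M^*$ means $M\fus\W^*=M$. This implies
$\Lm\fus M=0$, and by exactness the converse holds too. Since $\Lm\fus M\fus P=\Lm\fus M$, the first
equivalence follows from part (1). Moreover, if the coevaluation of a boundary label $M$ were not
injective, it would factor through $\Lm$, and $\id_M$ would factor through $\Lm\fus M=0$.

Suppose that $M\fus P$ is a non-minimal projective. Then $\Lm\fus M=0$, and every $N=U\fus M$ is rigid
by Lemma~\ref{ideal} and part (1). A rigid $N$ has no minimal submodule, as
$\Hom(\Lm_a,N)=\Hom(\Lm_a\fus N^\vee,\W)=0$. This gives the third condition.

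Conversely, assume the third condition. For $U=\overline M$ and $U=X\otimes\overline M$, the module
$j_!U$ has no minimal submodule, so $j_!U=U^\circ$. By (\ref{count}), $\sHom(U,A_a)=0$ for all $a$. By
(\ref{KP}), it follows that $\sHom(\overline M\otimes A,S)=\sHom(\overline M,S\otimes A)=0$ for every
simple $S$. Hence $\overline M\otimes A$ is projective. The map $\W^*\fus M\to M$ has minimal kernel and
cokernel, and both vanish by assumption. So $M\fus P=j_!(\overline M\otimes A)$ is a non-minimal
projective. \qed

\paragraph{Proof of the Corollary.}
If $M\in\Fc$ is neither in $\Bc$ nor a $K_{r,s}$, the fusion rules show that $M\fus P$ has a summand
$\Lm_a$, $P^0_a$ or $P^\pm_a$. None of these is projective, so $M$ is not rigid.

Each free-field module has an irreducible non-minimal socle \cite{AM,TW}. Applying this to $V^*$ gives
$\Lm_a\fus V=0$. Let $\iota:\W\to V$ be the inclusion and $M$ a free-field module. The action of $V$
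defines a left inverse $V\fus M\to M$ of $\iota\fus\id_M$. Hence $\Lm\fus M=0$, and
$\iota\fus\id_{M\fus U}$ is injective for every $U$. For any $f:\Lm_a\to M\fus U$, the composite
\[
 (\iota\fus\id)f=(\id_V\fus f)(\iota\fus\id_{\Lm_a})
\]
factors through $V\fus\Lm_a=0$, so $f=0$. Theorem 2(2) now applies.

Finally, suppose that all composition factors of $M$ are non-interior. By (F5) and right exactness, the
same is true of $\W^*\fus M$ and $X\fus M$. Theorem 2(2) applies again. \qed

\section{Discussion}

We have shown that the irreducible and projective representations of $\W_{p,p'}$ lie in a common finite
fusion algebra. For critical percolation, the known algebras of dimensions 26 and 35 extend to one of
dimension 39. Unlike in a rigid category, the projective representations do not close among
themselves, but (\ref{PP}) shows that the failure is confined to the two families $P^\pm_a$. The single
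product $M\fus P$ decides whether a representation $M$ has a dual and whether it labels a boundary
condition.

Two questions remain open. First, $\Fc$ is not closed under contragredients, since
$(P^0_a)^*=P_a/\soc P_a$ does not belong to it. We have not determined whether closing under both fusion
and contragredients gives a finite set. Second, our arguments concern the continuum theory. It would be
interesting to know whether the free-field boundary labels arise from integrable boundary conditions on
the lattice, as the 26 representations of \cite{RP} do.

\end{document}
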